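\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A short proof of the sharp $L^p$ estimate for Schr\"odinger groups]
{A short proof of the sharp $L^p$ estimate for Schr\"odinger groups under Poisson type heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a doubling metric measure space $X$ of dimension $n$ and a self-adjoint operator $L\ge 0$ on $L^2(X)$ whose heat semigroup has $L^{p_0}$--$L^2$ off-diagonal decay of order $n+\kappa$. Chen, Duong, Fan, Li and Yan proved that
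\[
\|e^{itL}(I+L)^{-\sigma_p n}f\|_p\le C(1+|t|)^{\sigma_p n}\|f\|_p,\qquad \sigma_p=\Big|\frac12-\frac1p\Big|,\quad p_0<p<p_0',
\]
when $\kappa>[n/2]+1$. We give a short proof based on the Hardy--Littlewood maximal theorem and the Riesz--Thorin theorem. It uses no Hardy spaces, square functions or iterated commutators, and it needs only $\kappa>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
For a self-adjoint operator $L\ge0$ on $L^2(\R^n)$, the Cauchy problem
\[
i\partial_tu+Lu=0,\qquad u(\cdot,0)=f,
\]
is solved by $u=e^{itL}f$. We are interested in the $L^p$ norm of $u$ when all that is known about $L$ is a bound of Poisson type for the kernel $h_\tau$ of $e^{-\tau L}$:
\begin{equation}\label{poisson0}
|h_\tau(x,y)|\le C\tau^{-n/m}\Big(1+\frac{|x-y|}{\tau^{1/m}}\Big)^{-n-a},\qquad \tau>0,\quad x,y\in\R^n,
\end{equation}
where $m,a>0$. Put $\sigma_p=|1/2-1/p|$.

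\begin{theorem}\label{main0}
Assume \eqref{poisson0} with $a>1$, and let $1<p<\infty$. There is a constant $C_p$ such that, for all $t\in\R$, $\sigma\ge\sigma_p$ and $f\in L^p(\R^n)$,
\[
\|e^{itL}(I+L)^{-\sigma n}f\|_p\le C_p(1+|t|)^{\sigma n}\|f\|_p .
\]
\end{theorem}

For $L=-\Delta$ this estimate is due to Fefferman and Stein \cite{FS} and Miyachi \cite{Mi}, and the index $\sigma_p$ cannot be lowered. Following the commutator method of Jensen and Nakamura \cite{JN}, D'Ancona and Nicola \cite{DN} proved sharp bounds for a single frequency piece $e^{itL}\varphi(2^{-k}L)$ under polynomial decay; see also \cite{BDN,COSY}. At $\sigma=\sigma_p$ these bounds are not summable in $k$. Under Gaussian bounds, Chen, Duong, Li and Yan reached the endpoint with a sharp maximal function \cite{CDLY1} and with Hardy spaces \cite{CDLY2}, and Fan, Hong and Wang \cite{FHW} gave a proof through BMO.

Theorem \ref{main0} was proved for $a>[n/2]+1$ by Chen, Duong, Fan, Li and Yan \cite{CDFLY}, and we know of no other proof under polynomial decay. They obtain off-diagonal estimates from iterated commutators and then construct Hardy spaces $H^q_L$ with $q<1$. For these spaces they need a molecular decomposition, a spectral multiplier theorem, complex interpolation, and the identification $H^p_L=L^p$ for $p_0<p\le2$. Our purpose is to prove their theorem, in its general form, without any of this.

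\subsection{Assumptions, framework and outline of the proof}
Let $(X,d,\mu)$ be a metric space with a Borel measure such that the volumes $V(x,r)=\mu(B(x,r))$ of open balls are positive and finite. We assume that, for some $n>0$,
\begin{equation}\label{doubling}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\quad r>0,\quad \lambda\ge1 .
\end{equation}
The operator $L$ is self-adjoint and non-negative on $L^2(X)$, and functions of $L$ are defined by the spectral theorem. The following condition is the one used in \cite{CDFLY}.

\begin{definition}
Let $1\le p_0<2$ and $m,\kappa>0$. The operator $L$ satisfies $({\rm PEV}^{\kappa,m}_{p_0,2})$ if, for all $x,y\in X$ and $r>0$,
\[
\big\|\chi_{B(x,r)}\,e^{-r^mL}\,V(\cdot,r)^{\sigma_{p_0}}\chi_{B(y,r)}\big\|_{p_0\to2}\le C\Big(1+\frac{d(x,y)}r\Big)^{-n-\kappa}.
\]
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{doubling} and $({\rm PEV}^{\kappa,m}_{p_0,2})$ with $1\le p_0<2$, $m>0$ and $\kappa>1$. For every $p\in(p_0,p_0')$ there is a constant $C_p$ such that, for all $t\in\R$ and $f\in L^p(X)$,
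\begin{equation}\label{LL}
\|e^{itL}(I+L)^{-\sigma_pn}f\|_p\le C_p(1+|t|)^{\sigma_pn}\|f\|_p .
\end{equation}
In particular, \eqref{LL} holds for all $1<p<\infty$ if the heat kernel satisfies, for some $a>1$,
\begin{equation}\label{poisson}
|h_{r^m}(x,y)|\le CV(x,r)^{-1}\Big(1+\frac{d(x,y)}r\Big)^{-n-a},\qquad r>0,\quad x,y\in X.
\end{equation}
\end{theorem}

Since $[n/2]+1\ge1$, this contains the main theorem of \cite{CDFLY}, where $\kappa>[n/2]+1$ and $\mu(X)=\infty$. The oscillation of $e^{itL}$ enters the proof only through the next proposition. It expresses the fact that a wave of wavelength $r$ travels a distance of at most about $|t|r^{1-m}$ in time $t$.

\begin{proposition}\label{local}
Under the assumptions of Theorem \ref{main}, let $\nu=[n/2]+4$ and let $F\in C^\infty(\R)$ be supported in $[-1,2]$. Let $r>0$, $t\in\R$ and $R\ge\max\{r,|t|r^{1-m}\}$. If $g\in L^2(X)$ vanishes outside a ball $B(x_0,R)$, then
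\[
\|e^{itL}F(r^mL)g\|_1\le C\|F\|_{C^\nu}V(x_0,R)^{1/2}\|g\|_2 .
\]
\end{proposition}

The argument has three steps.

\smallskip
\noindent$\bullet$ \textbf{Step 1.} We cut the functions $e^{-2^{-k}L}f$, $k\ge0$, into pieces supported in balls, using one family of balls for all $k$ (Lemma \ref{decomp}). Only the size of these functions matters, so the maximal function suffices.

\smallskip
\noindent$\bullet$ \textbf{Step 2.} We prove Proposition \ref{local} from a single commutator estimate, taken with a power of the distance. To remove the unboundedness of $L$, we replace it in the exponent by a smooth truncation.

\smallskip
\noindent$\bullet$ \textbf{Step 3.} The evolved pieces are almost orthogonal in $L^2$, and Step 2 bounds them in $L^1$. The Riesz--Thorin theorem, applied to their scalar coefficients, gives an $L^p$ bound. For each fixed ball the sum over $k$ is then a geometric series, even at $\sigma=\sigma_p$.

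\smallskip
Several of these ideas have earlier sources. Building $F(L)$ from the group $e^{i\xi e^{-L}}$ goes back to Dixmier \cite{Di}, and was used for slowly decaying kernels by Hebisch \cite{He} and in \cite{COSY,CDFLY}. Duhamel's formula for commutators and Schur's test on a partition are used as in \cite{JN,DN,BDN,COSY}. Step 1 is a simple form of atomic decomposition by level sets; compare \cite{CMS}. Heo, Nazarov and Seeger \cite{HNS} combined an atomic decomposition with $L^1$--$L^2$ interpolation to obtain endpoint bounds for radial multipliers. Rogers and Seeger \cite{RS} and Pramanik, Rogers and Seeger \cite{PRS} showed, by a sharp function argument for $p>2$, that frequency pieces of this kind can be summed with room to spare. None of the results of these papers is used below.

\subsection{Applications}
Theorem \ref{main} covers the examples in \cite[Section 1.3]{CDFLY}, and it enlarges the first of them. Let $W_1,W_2\ge0$ be locally integrable on $\R^n$ and let
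\[
L=(-\Delta+W_1)^\beta+W_2,\qquad 0<\beta\le1 .
\]
As recalled there, \eqref{poisson0} holds with $m=a=2\beta$. For $1/2<\beta<1$, the condition $a>[n/2]+1$ forces $n=1$, whereas Theorem \ref{main0} applies in every dimension.

\subsection{Notation and structure of the paper}
We write $\|T\|_{p\to q}$ for the norm of $T:L^p\to L^q$, and $\|T\|=\|T\|_{2\to2}$. Functions are identified with multiplication operators. Constants $C,c>0$ depend only on $p$ and on the constants in the hypotheses of Theorem \ref{main}, which are in force from now on. The maximal operator
\[
\cM f(z)=\sup_{B\ni z}\Big(\frac1{\mu(B)}\int_B|f|^{p_0}\,d\mu\Big)^{1/p_0},
\]
with the supremum taken over balls, is bounded on $L^p(X)$ for $p>p_0$ by the Hardy--Littlewood theorem \cite[Chapter III]{CW}. Sections 2, 3 and 4 carry out Steps 1, 2 and 3.

\section{Preliminaries}

\subsection{Cells and the heat semigroup}
For each $r>0$ fix a maximal set of points with mutual distances at least $r$. The balls of radius $r/2$ about these points are disjoint, so by \eqref{doubling} each ball of $X$ contains only finitely many of the points. Assign each point of $X$ to the nearest one, breaking ties by a fixed enumeration. This gives a countable Borel partition $\cQ(r)$ of $X$ into \emph{cells} $Q$ with centres $x_Q$ and
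\[
B(x_Q,r/2)\subset Q\subset B(x_Q,r).
\]
For $x\in X$ and $\lambda\ge1$, the doubling property gives
\begin{equation}\label{vol}
V(x,\lambda r)\le C\lambda^n\mu(Q)\qquad\text{whenever } x_Q\in B(x,\lambda r).
\end{equation}
These cells are disjoint subsets of $B(x,2\lambda r)$, so there are at most $C\lambda^n$ of them. Summing over dyadic annuli, we get
\begin{equation}\label{count}
\sum_{Q\in\cQ(r)}\Big(\Lambda+\frac{d(x,x_Q)}r\Big)^{-n-\varepsilon}\le C_\varepsilon\Lambda^{-\varepsilon},\qquad \Lambda\ge1,\quad\varepsilon>0 .
\end{equation}

For $Q,Q'\in\cQ(r)$ put $D=D(Q,Q')=1+d(x_Q,x_{Q'})/r$. Since $V(\cdot,r)\ge c\mu(Q')$ on $Q'$, the condition $({\rm PEV}^{\kappa,m}_{p_0,2})$ and H\"older's inequality give
\begin{equation}\label{block}
\|\chi_Qe^{-r^mL}\chi_{Q'}f\|_2\le CD^{-n-\kappa}\mu(Q')^{\frac12-\frac1{p_0}}\|\chi_{Q'}f\|_{p_0}\le CD^{-n-\kappa}\|\chi_{Q'}f\|_2 .
\end{equation}

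\begin{lemma}\label{max}
For $f\in L^2(X)$, $r>0$ and $Q\in\cQ(r)$,
\[
\mu(Q)^{-1/2}\|\chi_Qe^{-r^mL}f\|_2\le C\inf_{z\in Q}\cM f(z).
\]
\end{lemma}

\begin{proof}
Fix $z\in Q$ and $\lambda\in\{1,2,4,\dots\}$, and consider the cells $Q'$ with $\lambda\le D(Q,Q')<2\lambda$. They lie in the ball $B=B(x_Q,2\lambda r)$, which contains $z$. There are at most $C\lambda^n$ of them, and $\mu(Q')\ge c\lambda^{-n}\mu(B)$ by \eqref{vol}. H\"older's inequality for sums gives
\[
\sum_{Q'}\|\chi_{Q'}f\|_{p_0}\le C\lambda^{n-n/p_0}\|\chi_Bf\|_{p_0}\le C\lambda^n\big(\lambda^{-n}\mu(B)\big)^{1/p_0}\cM f(z).
\]
Hence, by \eqref{block} and \eqref{vol},
\[
\sum_{Q'}\|\chi_Qe^{-r^mL}\chi_{Q'}f\|_2\le C\lambda^{-\kappa}\big(\lambda^{-n}\mu(B)\big)^{1/2}\cM f(z)\le C\lambda^{-\kappa}\mu(Q)^{1/2}\cM f(z).
\]
Now sum over $\lambda$.
\end{proof}

\subsection{A decomposition at all scales}
Put $r_k=2^{-k/m}$ for $k\ge0$. A cell $Q\in\cQ(r_k)$ is said to have \emph{generation} $k(Q)=k$. Cells of different generations are regarded as different, even if they coincide as sets.

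\begin{lemma}\label{decomp}
Let $p_0<p<2$ and $f\in L^2(X)\cap L^p(X)$. There are a family $\cP$ of cells, numbers $\alpha_P>0$, and functions $f_{k,P}$, indexed by $P\in\cP$ and $k\ge k(P)$, such that:
\begin{enumerate}
\item[(a)] for each $k\ge 0$ we have $e^{-2^{-k}L}f=\sum_{P:\,k(P)\le k}f_{k,P}$, and the summands are supported on pairwise disjoint sets;
\item[(b)] $f_{k,P}$ vanishes outside $B(x_P,3r_{k(P)})$, and $\|f_{k,P}\|_2\le C\alpha_P\mu(P)^{1/2}$;
\item[(c)] $\sum_{P\in\cP}\alpha_P^p\,\mu(P)\le C\|f\|_p^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_k=e^{-2^{-k}L}f$, and discard the cells of generation $k$ on which $f_k=0$ almost everywhere. The \emph{height} of a remaining cell $Q$ of generation $k$ is the number $\alpha_Q\in\{2^j:j\in\mathbb Z\}$ determined by
\[
\alpha_Q<\mu(Q)^{-1/2}\|\chi_Qf_k\|_2\le2\alpha_Q .
\]
Go through the generations $k=0,1,2,\dots$ in order, and select a cell if it meets no selected cell of the same height and of earlier generation. Let $\cP$ be the family of selected cells.

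The selected cells of height $2^j$ are pairwise disjoint, and by Lemma \ref{max} they lie in the set $\{\cM f>c2^j\}$. Therefore
\[
\sum_{P\in\cP}\alpha_P^p\mu(P)\le\sum_{j\in\mathbb Z}2^{jp}\mu\{\cM f>c2^j\}\le C\|\cM f\|_p^p\le C\|f\|_p^p ,
\]
which is (c).

Every remaining cell $Q$ meets some $P\in\cP$ with $\alpha_P=\alpha_Q$ and $k(P)\le k(Q)$, possibly $P=Q$. Assign $Q$ to one such $P$, and note that $Q\subset B(x_P,3r_{k(P)})$. Let $f_{k,P}$ be the restriction of $f_k$ to the union of the cells of generation $k$ assigned to $P$. Then (a) holds. These cells are disjoint and have height $\alpha_P$, so
\[
\|f_{k,P}\|_2^2\le4\alpha_P^2V(x_P,3r_{k(P)})\le C\alpha_P^2\mu(P).
\]
This proves (b).
\end{proof}

\section{Off-diagonal estimates}

Fix $x_0\in X$ and $r>0$; no constant will depend on them. Put $s=n/2+1$ and
\[
w_\Lambda(x)=\Big(\Lambda+\frac{d(x,x_0)}r\Big)^s,\qquad\Lambda\ge1 .
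\]
For a bounded operator $A$ on $L^2(X)$ define
\[
A_\Lambda=w_\Lambda Aw_\Lambda^{-1},\qquad N(A)=\sup_{\Lambda\ge1}\Lambda\,\|A_\Lambda-A\|\in[0,\infty].
\]
Since $w_\Lambda^{-1}$ is bounded, $A_\Lambda g$ is a well-defined measurable function for every $g\in L^2(X)$.

\subsection{Estimates for the heat semigroup}

\begin{lemma}\label{heat}
We have $N(e^{-r^mL})\le C$.
\end{lemma}

\begin{proof}
Write $A=e^{-r^mL}$, $\rho=\Lambda+d(\cdot,x_0)/r$, $w=w_\Lambda=\rho^s$, and $\rho_Q=\rho(x_Q)$ for $Q\in\cQ(r)$. The norm of $A_\Lambda-A$ is at most the $\ell^2$ operator norm of the matrix with entries
\[
b(Q,Q')=\|\chi_Q(A_\Lambda-A)\chi_{Q'}\|,\qquad Q,Q'\in\cQ(r).
\]
We have $\rho_Q/2\le\rho\le2\rho_Q$ on $Q$, and $|\rho-\rho_{Q'}|\le D$ on $Q\cup Q'$. By the mean value theorem, $v=w-\rho_{Q'}^s$ satisfies $|v|\le CD(\rho_Q+\rho_{Q'})^{n/2}$ on $Q\cup Q'$. Since $A_\Lambda-A=(vA-Av)w^{-1}$, estimate \eqref{block} gives
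\[
b(Q,Q')\le CD^{1-n-\kappa}(\rho_Q+\rho_{Q'})^{n/2}\rho_{Q'}^{-n/2-1}.
\]
If $\rho_Q\le2\rho_{Q'}$, we use $\rho_{Q'}\ge\Lambda$. Otherwise we use $D\ge\rho_Q-\rho_{Q'}\ge\rho_Q/2$. In both cases,
\[
b(Q,Q')\le C\Lambda^{-1}D^{-n-(\kappa-1)}+C\rho_Q^{-n/2-(\kappa-1)}\rho_{Q'}^{-n/2-1}.
\]
As $\kappa>1$, Schur's test and \eqref{count} show that the first matrix on the right has norm at most $C/\Lambda$. The second has rank one, and by \eqref{count} its norm is
\[
C\Big(\sum_Q\rho_Q^{-n-2(\kappa-1)}\Big)^{1/2}\Big(\sum_{Q'}\rho_{Q'}^{-n-2}\Big)^{1/2}\le C\Lambda^{-(\kappa-1)}\Lambda^{-1}\le C/\Lambda .\qedhere
\]
\end{proof}

\subsection{Estimates for spectral multipliers}
We normalise the Fourier transform by $G(u)=\int\widehat G(\xi)e^{i\xi u}\,d\xi$.

\begin{lemma}\label{calculus}
Let $A$ be bounded and self-adjoint, with $N(A)\le K<\infty$. Then
\begin{enumerate}
\item[(a)] $\|(e^{i\xi A})_\Lambda\|\le e^{K|\xi|/\Lambda}$ for all $\xi\in\R$ and $\Lambda\ge1$;
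\item[(b)] $N(G(A))\le Ke^K\int(1+|\xi|)^{s+1}|\widehat G(\xi)|\,d\xi$ for all $G\in C_c^\infty(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A_\Lambda$ is bounded and $w_\Lambda^{-1}A_\Lambda=Aw_\Lambda^{-1}$, so the exponential series gives $(e^{i\xi A})_\Lambda=e^{i\xi A_\Lambda}$. Duhamel's formula reads
\begin{equation}\label{duhamel}
e^{i\xi A_\Lambda}-e^{i\xi A}=i\int_0^\xi e^{i(\xi-u)A}(A_\Lambda-A)e^{iuA_\Lambda}\,du .
\end{equation}
Here $e^{iuA}$ is unitary and $\|A_\Lambda-A\|\le K/\Lambda$, so (a) follows from Gronwall's inequality.

For $u\in\R$ put $\Lambda'=(1+|u|)\Lambda$. Then $w_\Lambda\le w_{\Lambda'}\le(1+|u|)^sw_\Lambda$, and (a) with $\Lambda'$ in place of $\Lambda$ gives
\[
\|(e^{iuA})_\Lambda\|\le(1+|u|)^s\|(e^{iuA})_{\Lambda'}\|\le e^K(1+|u|)^s .
\]
Inserting this in \eqref{duhamel}, we find $N(e^{i\xi A})\le Ke^K(1+|\xi|)^{s+1}$. Now (b) follows from the formula $G(A)=\int\widehat G(\xi)e^{i\xi A}\,d\xi$.
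\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $G(u)=F(-\log u)$ for $u>0$, and $G(u)=0$ for $u\le0$. Then $G$ is smooth and supported in $[e^{-2},e]$, so $|\widehat G(\xi)|\le C\|F\|_{C^\nu}(1+|\xi|)^{-\nu}$. Since $F(r^mL)=G(e^{-r^mL})$ and $\nu>s+2$, Lemmas \ref{heat} and \ref{calculus}(b) give
\begin{equation}\label{NF}
N(F(r^mL))\le C\|F\|_{C^\nu}.
\end{equation}
Fix a real function $\psi\in C_c^\infty(\R)$ with $\psi(\lambda)=\lambda$ on $[-1,2]$. The same argument shows that the bounded self-adjoint operator $A=\psi(r^mL)$ satisfies $N(A)\le C$.

Put $\xi=tr^{-m}$ and $\Lambda=R/r$, so that $\Lambda\ge\max\{1,|\xi|\}$. By the choice of $\psi$,
\[
U:=e^{itL}F(r^mL)=e^{i\xi A}F(r^mL).
\]
Lemma \ref{calculus}(a) applies to the first factor and \eqref{NF} to the second, and we obtain $\|U_\Lambda\|\le C\|F\|_{C^\nu}$. By the Cauchy--Schwarz inequality,
\[
\|Ug\|_1\le\|w_\Lambda^{-1}\|_2\,\|w_\Lambda Ug\|_2\le C\|F\|_{C^\nu}\|w_\Lambda^{-1}\|_2\,\|w_\Lambda g\|_2 .
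\]
Finally, $w_\Lambda\le(2\Lambda)^s$ on $B(x_0,R)$, while \eqref{doubling} gives
\[
\|w_\Lambda^{-1}\|_2^2=\Lambda^{-2s}\int_X\Big(1+\frac{d(x,x_0)}R\Big)^{-n-2}d\mu(x)\le C\Lambda^{-2s}V(x_0,R).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of boundedness on $L^p(X)$}
Put $\gamma=\sigma_pn$. The case $p=2$ is trivial. The adjoint of $e^{itL}(I+L)^{-\gamma}$ is obtained by changing the sign of $t$, and $\sigma_{p'}=\sigma_p$. By duality and density, we may therefore assume that $p_0<p<2$ and $f\in L^2(X)\cap L^p(X)$. Note that $\gamma p=n(1-p/2)>0$.

Choose $\varphi_0\in C_c^\infty(-1,2)$ and $\varphi_1=\varphi_2=\dots\in C_c^\infty(1/2,2)$ such that $\sum_{k\ge0}\varphi_k(2^{-k}\lambda)=1$ for $\lambda\ge0$. Set
\[
F_k(\lambda)=\varphi_k(\lambda)\,e^\lambda\,(2^{-k}+\lambda)^{-\gamma},\qquad U_k=e^{itL}F_k(2^{-k}L).
\]
Then $\sup_k\|F_k\|_{C^\nu}\le C$. By the spectral theorem and Lemma \ref{decomp},
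\begin{equation}\label{expansion}
e^{itL}(I+L)^{-\gamma}f=\sum_{k\ge0}2^{-k\gamma}U_ke^{-2^{-k}L}f=\sum_{k\ge0}\ \sum_{P:\,k(P)\le k}2^{-k\gamma}U_kf_{k,P},
\end{equation}
where each series converges in $L^2(X)$. We omit the terms with $f_{k,P}=0$.

Let
\[
R_{k,P}=3r_{k(P)}+2^k|t|r_k,\qquad v_{k,P}=V(x_P,R_{k,P}).
\]
Since $r_k\le r_{k(P)}$ and $r_k^{-m}=2^k$, Proposition \ref{local} applies with $r=r_k$ and $R=R_{k,P}$. It gives
\begin{equation}\label{L1}
\|U_kf_{k,P}\|_1\le Cv_{k,P}^{1/2}\|f_{k,P}\|_2 .
\end{equation}
The operators $U_k$ are uniformly bounded on $L^2(X)$, and the ranges of $U_k$ and $U_l$ are orthogonal when $|k-l|\ge2$. For fixed $k$, the functions $f_{k,P}$ are orthogonal. Hence, for every finitely supported family of scalars $c_{k,P}$,
\begin{equation}\label{L2}
\Big\|\sum_{k,P}c_{k,P}U_kf_{k,P}\Big\|_2^2\le C\sum_k\Big\|\sum_Pc_{k,P}f_{k,P}\Big\|_2^2=C\sum_{k,P}|c_{k,P}|^2\|f_{k,P}\|_2^2 .
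\end{equation}
Put $\beta_{k,P}=v_{k,P}^{-1/2}\|f_{k,P}\|_2$. By \eqref{L1} and \eqref{L2}, the inequality
\[
\Big\|\sum_{k,P}c_{k,P}\,\beta_{k,P}^{-1}U_kf_{k,P}\Big\|_q^q\le C\sum_{k,P}|c_{k,P}|^q\,v_{k,P}
\]
holds for $q=1$ and $q=2$. By the Riesz--Thorin theorem it holds for $q=p$. Take $c_{k,P}=2^{-k\gamma}\beta_{k,P}$ on a finite set of indices. The left side of \eqref{expansion} is an almost everywhere limit of the resulting finite sums, so Fatou's lemma yields
\begin{equation}\label{Lp}
\|e^{itL}(I+L)^{-\gamma}f\|_p^p\le C\sum_{P\in\cP}\ \sum_{k\ge k(P)}2^{-k\gamma p}\,v_{k,P}^{1-p/2}\,\|f_{k,P}\|_2^p .
\end{equation}

By \eqref{vol}, we have $v_{k,P}\le C(1+2^k|t|r_k/r_{k(P)})^n\mu(P)$. Together with Lemma \ref{decomp}(b) and the identity $n(1-p/2)=\gamma p$, this shows that the general term in \eqref{Lp} is at most
\[
C\big(2^{-k}+|t|\,2^{-(k-k(P))/m}\big)^{\gamma p}\,\alpha_P^p\,\mu(P).
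\]
Both terms in the bracket decay geometrically for $k\ge k(P)$. Summing first in $k$ and then using Lemma \ref{decomp}(c), we conclude that
\[
\|e^{itL}(I+L)^{-\gamma}f\|_p^p\le C(1+|t|)^{\gamma p}\sum_{P\in\cP}\alpha_P^p\mu(P)\le C(1+|t|)^{\gamma p}\|f\|_p^p .
\]
This proves \eqref{LL}.

\subsection{Pointwise bounds and proof of Theorem \ref{main0}}
Assume \eqref{poisson}. By self-adjointness, the same bound holds with $x$ and $y$ exchanged. Taking the geometric mean of the two bounds, we get
\[
|h_{r^m}(x',y')|\,V(y',r)^{1/2}\le CV(x,r)^{-1/2}\Big(1+\frac{d(x,y)}r\Big)^{-n-a}
\]
for almost all $x'\in B(x,r)$ and $y'\in B(y,r)$. This implies $({\rm PEV}^{a,m}_{1,2})$ and completes the proof of Theorem \ref{main}.

Theorem \ref{main0} with $\sigma=\sigma_p$ is the special case $X=\R^n$. Let $\delta=(\sigma-\sigma_p)n>0$. By \eqref{poisson0}, the operators $e^{-\tau L}$ are uniformly bounded on $L^p(\R^n)$. Hence
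\[
(I+L)^{-\delta}=\frac1{\Gamma(\delta)}\int_0^\infty\tau^{\delta-1}e^{-\tau}e^{-\tau L}\,d\tau
\]
is bounded on $L^p(\R^n)$, uniformly in $\delta$. Composing it with the operator in \eqref{LL} gives Theorem \ref{main0} for all $\sigma\ge\sigma_p$. \qed

\end{document}
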